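# Selection of the critical solution and Choptuik exponent of Einstein–Klein–Gordon at large $D$

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large dimension $D$, the discretely self-similar solutions of the Einstein–massless-Klein–Gordon system contain a free function that so far has been fixed only by fits. We derive the parameter-free eigenvalue problem that selects this function and the echoing period. Its oscillating solutions have an explicit unstable mode with Lyapunov exponent exactly 2. We prove that the Choptuik exponent tends to $1/2$ along every sequence of critical solutions obeying a uniform analyticity bound. Each nondegenerate solution of the eigenvalue problem yields exact solutions in all large dimensions, with a convergent $1/D$ expansion. By contrast, the original expansion diverges factorially for every profile with a simple zero.

## Introduction

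The threshold of black hole formation is characterized by two pure numbers. For a spherically symmetric massless scalar field, Choptuik found that the critical solution is discretely self-similar (DSS) with an echoing period $\Delta$, and that near-critical length scales obey a power law with an exponent $\gamma$ [1]. Analyticity at the center and at the self-similar horizon (SSH) fixes the solution and $\Delta$ [2]. The Lyapunov exponent $\lambda$ of its single unstable mode gives $\gamma=1/\lambda$ [2,3]. In four dimensions, existence has a computer-assisted proof [4].

Ecker, Ecker and Grumiller opened this problem to perturbation theory in $1/D$ [5]. Their closed-form solutions depend on a free periodic function $\beta(\tau)$, and they asked whether the series converges and whether higher orders determine $\beta$. Numerical work followed [6,7]. Data up to $D=200$ indicate $\beta\sim D^{-1/2}$ and $\Delta\to1.6439$, with a limiting profile known only as a fit [7]. That work leaves the derivation open and suggests that it needs exponentially small corrections or a matching to the scaling regime of Rozali and Way [8].

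The limit $\gamma\to1/2$ was conjectured in [9]. It is supported by simulations [10] and by a computation of Moinvaziri reported in [7]. The same value was found for a family of large-$D$ solutions that are not self-similar [8], and for continuously self-similar perfect fluids [11]. We know of no derivation for DSS collapse.

In this work we first prove that the series of [5] diverges. We then identify the condition that selects the profile and the period at $D=\infty$, and show that it makes $1/D$ a regular perturbation. Finally, we obtain $\lambda=2$ from a symmetry that emerges in the limit.

We do not prove that the eigenvalue problem has a DSS solution. Our statements about the finite-$D$ critical solutions assume the uniform bound (11) below. The longer proofs are in the Supplemental Material (SM).

## Field equations

We set $8\pi G=1$ and write the metric as $ds^2=a^2(-f^2dt^2+dr^2)+r^2d\Omega^2_{S^{D-2}}$. Following [5], we use $\tau=-\ln(-t)$, $x=-r/t$, $\epsilon=1/(D-1)$ and

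$$\Omega=\frac{(D-3)(a^2-1)}{x^2},\qquad \Pi=\frac{(\partial_\tau+x\partial_x)\psi}{\sqrt{D-2}\,f},\qquad \Psi=\frac{\partial_x\psi}{\sqrt{D-2}\,x},\tag{1}$$

where $\psi$ is the scalar field. With $y=x^2/2$, $\mathcal D_j=\partial_\tau+2y\partial_y+j$, $N=1+2\epsilon y\partial_y$ and $E=\Pi^2+2y\Psi^2$, Eqs. (3) of [5] become

$$N\Omega=(1-2\epsilon)E+2\epsilon y\,\Omega(E-\Omega),\tag{2a}$$
$$\partial_yf=\Omega f,\tag{2b}$$
$$\epsilon\,\mathcal D_1\Pi=N(f\Psi),\tag{2c}$$
$$\mathcal D_2\Psi=\partial_y(f\Pi).\tag{2d}$$

A solution is DSS if these four fields have period $\Delta$ in $\tau$. We write $\omega=2\pi/\Delta$ and $\theta=\omega\tau$, and a prime denotes $\partial_\tau$.

## Divergence at fixed amplitude

The series of [5] solves (2) order by order in $\epsilon$, with $\Pi=\beta(\tau)$ at $x=0$ and $f=1$ at $x=1$. Its leading term is $\Pi=\beta/\sqrt{1+\beta^2x^2}$.

Let $\beta$ be smooth with a simple zero at $\tau_0$, and set $\sigma=\beta'(\tau_0)$. At this time, write $\Psi=\sum_n\epsilon^{n+1}\Psi_n(y)$. We prove in the SM that each $\Psi_n$ is a polynomial,

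$$\Psi_n=(-1)^nc_n\,\sigma^{2n+1}y^{2n}+\text{lower powers},\qquad c_n\ge2^n\,n!\,,\tag{3}$$

where the numbers $c_n$ do not depend on $\beta$. The value $c_1=4$ reproduces the term $-\beta'^3x^4$ in the next-to-leading order of $\Psi$ given in the SM of [5].

Pólya's theorem [12] states that the real points where a monic polynomial of degree $d$ has modulus at most $2\delta^d$ form a set of length at most $4\delta$. For fixed $M$, the set where $|\Psi_n(y)|\le M^{n+1}$ therefore has length $\mathcal O(n^{-1/2})$. The set where this holds for all $n$ has measure zero.

Thus, *at $\tau=\tau_0$ the series has zero radius of convergence for almost every $x$*. This covers the example of [5]. The proof also allows corrections $\beta+\epsilon\beta_1+\dots$, so no higher-order tuning of the profile restores convergence.

## Eigenvalue problem at large $D$

We now adopt the amplitude scaling of [7] and rescale the radius as in [8],

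$$z=\epsilon y,\qquad \Pi=\sqrt\epsilon\,K,\qquad \Psi=\epsilon^{3/2}P,\qquad \Omega=\epsilon W.\tag{4}$$

From here on, $t$ is proper time at the center, so $f(\tau,0)=1$. This reparametrization does not change $\Delta$. The central profile $b(\tau)=K(\tau,0)$ agrees at leading order with the function $\tilde\beta$ fitted in [7].

It is essential to replace the constraint (2a) by the $tr$-component of the Einstein equations. For DSS solutions that are power series in $z$, the two are equivalent (see the SM). With $A=1-2\epsilon+2\epsilon zW$, the exact equations read

$$\mathcal D_1K=(1+2\epsilon z\partial_z)(fP),\qquad \mathcal D_2P=\partial_z(fK),\qquad \mathcal D_2W=2AfKP,\tag{5}$$

where $f=\exp\int_0^zW\,dz$ and $\mathcal D_j=\partial_\tau+2z\partial_z+j$.

The SSH is the periodic solution of $dx/d\tau=x-f$. It lies at $z\approx\epsilon/2$ and merges with the center as $D\to\infty$. Any finite order in $\epsilon$ sees only finitely many Taylor coefficients at $z=0$, which is why it cannot distinguish the two regularity conditions. A solution that is holomorphic in a fixed disk of the $z$-plane satisfies both.

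At $\epsilon=0$ we have $W=K^2$. Denoting the coefficient of $z^k$ by a subscript, (5) becomes

$$(\partial_\tau+2k+1)K_k=(fP)_k,\qquad(\partial_\tau+2k+2)P_k=(k+1)(fK)_{k+1}.\tag{6}$$

This recursion determines every $K_k$ from $K_0=b$. For example, $K_1=b''+3b'+2b-b^3$. The selection rule is that the resulting series converges:

$$\text{eigenvalue problem:}\qquad b(\tau+\Delta_0)=b(\tau),\qquad\limsup_{k\to\infty}\,\max_\tau|K_k(\tau)|^{1/k}<\infty.\tag{7}$$

The unknowns are $b$ and $\Delta_0$. The condition is restrictive, since in the linearized theory $b=e^{i\omega\tau}$ gives

$$K_k=\frac{\Gamma(2k+1+i\omega)}{k!\,\Gamma(1+i\omega)}\,b.\tag{8}$$

The nonlinear terms must cancel this factorial growth in every Fourier mode.

In terms of $\rho=\epsilon r^2/2=ze^{-2\tau}$, $\kappa=e^\tau K$ and $p=e^{2\tau}P$, the limiting equations are

$$\partial_t\kappa=fp,\qquad\partial_tp=\partial_\rho(f\kappa),\qquad\partial_\rho f=\kappa^2f,\tag{9}$$

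with $f\kappa=\partial_t\psi$ and $p=\partial_\rho\psi$. These are the equations of Rozali and Way [8]; the new ingredient is (7).

They also have a geometric meaning. Equations (9) are the compatibility conditions of

$$\partial_tX=f\,(\cosh\psi,\sinh\psi),\qquad\partial_\rho X=\kappa\,(\sinh\psi,\cosh\psi).\tag{10}$$

This is the curve shortening flow in the Minkowski plane (see, e.g., [13]). Problem (7) asks for a DSS solution of this flow that is analytic in the flow time at $\rho=0$.

## Convergence and echoing period

Consider a sequence of non-flat DSS solutions with $D\to\infty$. As for the critical solution, we take $\psi$ periodic, so that $b$ has zero mean. We call the sequence *uniformly analytic* if $\Delta$ stays in a compact subset of $(0,\infty)$ and $K,W$ are holomorphic in $z$ with

$$|K|,\,|W|\le M\qquad\text{for real }\tau\text{ and }|z|<R_0,\tag{11}$$

where $M$ and $R_0$ do not depend on $D$. The bound (11) holds whenever the $1/D$ series at fixed $x$ converge to the solutions, uniformly in $\theta$ and in a complex neighborhood of the center. We prove this in the SM, together with the following statements.

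**(i) Selection.** Every uniformly analytic sequence has a subsequence whose periods and fields converge to a solution of (7). The limiting profile is nonzero and has zero mean, so it is not constant.

**(ii) Rigidity.** Near any solution of (7), the holomorphic solutions of (5) with small $\epsilon$ form a finite-dimensional analytic set. No free function remains.

**(iii) Exact solutions.** Let a nonconstant solution of (7) be *nondegenerate*, meaning that the equations linearized in $(K,W,\omega)$ have no periodic holomorphic solution besides the time shift. Then for every sufficiently large $D$ there is exactly one nearby DSS solution, up to a shift of $\tau$. It is smooth, and analytic in $x$ at the center and at the SSH. Its fields and its period

$$\Delta=\Delta_0+\Delta_1\epsilon+\Delta_2\epsilon^2+\dots\tag{12}$$

are convergent power series in $\epsilon$. In particular, this branch has no exponentially small corrections.

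The mechanism is that $\mathcal D_j$ multiplies $e^{im\theta}z^k$ by $im\omega+2k+j$. Its inverse gains a derivative in both variables, which turns the terms with $\epsilon$ in (5) into a bounded perturbation. Solving (2a) instead requires $N^{-1}$, whose poles at $\epsilon=-1/(2k)$ accumulate at zero.

These poles have a useful consequence. The branch in (iii) extends to $\epsilon=-1/(2n)$, that is, $D=1-2n$, for all large integers $n$. There the first equation in (5) gives $(\partial_\tau+2n+1)K_n=0$, so $K_n=0$. The equations for $K_k,P_k,W_k$ with $k<n$ then close into $3n$ autonomous polynomial ODEs.

Hence *$\Delta(D=1-2n)$ is exactly a period of this ODE system*. These periods converge to $\Delta_0$, and by the identity theorem they determine the whole series (12). The conditions $K_n=0$ provide an infinite tower of constraints on the profile, of the kind anticipated in [5].

## Choptuik exponent

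Equations (9) do not contain $\rho$ explicitly, so $\rho\to\rho+\text{const}$ maps solutions to solutions. This is not a gauge transformation, because $r$ is the areal radius. At finite $D$ the symmetry is broken by the terms proportional to $\epsilon z$ in (5).

The shift spoils the gauge condition $f(t,0)=1$. We restore it by a reparametrization of $t$, under which $\kappa$ and $p$ are scalars and $f\,dt$ is a one-form. Infinitesimally,

$$\delta\kappa=\partial_\rho\kappa+\xi(t)\,\partial_t\kappa,\qquad\delta f=\partial_\rho f+\partial_t(\xi f),\tag{13}$$

and $\delta p$ has the same form as $\delta\kappa$. Demanding $\delta f=0$ at the center gives $\partial_t\xi=-e^{2\tau}b^2$. This is solved by $\xi=-e^\tau h$, where $h$ is the periodic solution of $h'+h=b^2$,

$$h(\tau)=\int_0^\infty e^{-s}\,b^2(\tau-s)\,ds.\tag{14}$$

We obtain the exact linear perturbation

$$\delta K=e^{2\tau}\big(\partial_zK-h\,\mathcal D_1K\big),\qquad\delta\psi\big|_{z=0}=e^{2\tau}g,\qquad g=b'+b-hb.\tag{15}$$

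It is holomorphic in $z$, and it equals $e^{2\tau}$ times a periodic function.

It remains to check that (15) is not zero. From the expression for $K_1$ we find $\delta K(\tau,0)=e^{2\tau}(g'+2g)$. Since $g$ is periodic, this vanishes only if $g=0$, that is, $b'=(h-1)b$. A nonzero solution of this linear equation has no zeros. Therefore, *every nonzero solution of (7) whose profile has a zero is unstable, with Lyapunov exponent exactly 2*.

As a check, the collapsing Friedmann solution $K=f=(1-2z)^{-1/2}$ has $b=h=1$ and $g=0$. Shifting its center produces no physical mode, as expected for a homogeneous spacetime.

We prove in the SM that the mode survives at finite $D$. *Along every uniformly analytic sequence there are modes, analytic at the center and at the SSH, with exponents $\lambda_D\to2$.* This does not require nondegeneracy. The modes are physical, since the residual time translation and rescaling have $\mathrm{Re}\,\lambda=1$ and $0$.

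A critical solution has only one physical unstable mode. For a uniformly analytic sequence of critical solutions, we conclude

$$\text{Choptuik exponent:}\qquad\lim_{D\to\infty}\gamma=\frac12.\tag{16}$$

At $D=\infty$, a finite shift $\rho\to\rho+\rho_0$ even gives the nonlinear departure from the critical solution exactly, for as long as $|\rho_0|<R_0t^2$.

## Summary and outlook

We have shown that the fixed-amplitude series of [5] diverges for every profile with a simple zero. With the scaling of [7], the series can converge only if the profile and period solve the eigenvalue problem (7), and it does converge for every nondegenerate solution. The limiting equations have a translation symmetry in $r^2$, which gives the unstable mode (15) and, under the bound (11), the exponent (16).

The main open problem is to establish a DSS solution of (7). The data of [7] are consistent with (11), but they do not prove it, and we have not evaluated $\Delta_0$. The ODEs at $D=1-2n$ offer a way to compare (7) with the fitted value $1.6439$, and (15) predicts the shape of the unstable mode without free parameters. By (iii), a single computer-assisted proof of a nondegenerate solution, in the style of [4], would give smooth DSS solutions in all sufficiently large dimensions at once.

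## Supplemental Material

We first prove (3) and the equivalence of (2) and (5). We then write (5) as a fixed point equation, prove (i)–(iii), and show that the unstable mode persists at finite $D$.

### Large orders at a zero of $\beta$

Expand all fields in $\tau-\tau_0$ and $\epsilon$, to which we assign the degrees 1 and 3. The leading order solution shows that $\Pi$ has no term of degree zero. Invert $N$ in (2a) and (2c) as a geometric series, and write the other two equations as

$$f=\exp\int_{1/2}^y\Omega\,dy,\qquad\Pi=\beta+\int_0^y\big(f^{-1}\mathcal D_2\Psi-\Omega\Pi\big)\,dy.\tag{S1}$$

If $\Pi$ is known through degree $d$, these equations determine $\Omega$ and $f$ through degree $d+1$, then $\Psi$ through degree $d+2$, and finally $\Pi$ through degree $d+1$. This recursion generates the series of [5], and every coefficient is a polynomial in $y$.

Now rescale with an auxiliary parameter $\mu$,

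$$\tau-\tau_0=\mu s,\quad y=Y/\mu^2,\quad\epsilon=\mu^4\eta,\quad\Pi=\mu\tilde\Pi,\quad\Omega=\mu^2\tilde\Omega,\quad\Psi=\mu^4\tilde\Psi.\tag{S2}$$

Equations (2) keep their form, with these replacements:

- $\mathcal D_j$ becomes $\partial_s+\mu(2Y\partial_Y+j)$.
- The factor $\epsilon$ on the left of (2c) becomes $\eta$, and every other $\epsilon$ becomes $\mu^4\eta$.
- $E$ becomes $\tilde\Pi^2+2\mu^4Y\tilde\Psi^2$.

The boundary data are $f=1$ at $Y=\mu^2/2$ and $\tilde\Pi=\sigma s+\mathcal O(\mu)$ at $Y=0$. A correction $\epsilon^k\beta_k$ contributes only at order $\mu^{4k-1}$ and higher.

No negative power of $\mu$ occurs, so the recursion makes $\mu^{4n}\Psi_n(Y/\mu^2)$ a polynomial in $\mu$. Hence $\Psi_n$ has degree at most $2n$, and its top coefficient is obtained at $\mu=0$.

At $\mu=0$ we have $\tilde\Omega=\tilde\Pi^2$. In the coordinate $\ell=\int_0^sf\,ds$ we find $\tilde\Psi=\eta\,\partial_\ell\tilde\Pi$, and $\partial_Y\ell=\int_0^\ell\tilde\Pi^2d\ell$ at fixed $s$. With $\tilde\Pi=\sigma\chi$ and $\nu=-\sigma^2$, Eq. (2d) becomes

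$$\partial_Y\chi=\eta\,\partial_\ell^2\chi+\nu\Big(\chi^3+\partial_\ell\chi\int_0^\ell\chi^2d\ell\Big),\qquad\chi|_{Y=0}=\ell.\tag{S3}$$

Its formal solution is

$$\chi=\sum_{0\le m\le n}\chi_{mn}\,\eta^m\nu^nY^{m+n}\ell^{2n-2m+1}.\tag{S4}$$

Evaluating $\tilde\Psi$ at $\ell=0$ gives (3) with $c_n=\chi_{nn}$.

All $\chi_{mn}$ are non-negative, because every term in (S3) has a positive coefficient. Dropping terms therefore gives lower bounds. Keeping only $\nu\chi^3$ yields $\ell(1-2\nu Y\ell^2)^{-1/2}$, so

$$\chi_{0n}\ge2^{-n}\binom{2n}{n}\ge\frac{2^n}{2n+1}.\tag{S5}$$

Keeping only the second derivative yields

$$(m+n)\,\chi_{mn}\ge(2n-2m+3)(2n-2m+2)\,\chi_{m-1,n}.\tag{S6}$$

The product over $m=1,\dots,n$ gives $\chi_{nn}\ge(2n+1)\,n!\,\chi_{0n}\ge2^nn!$. The first coefficients are $\chi_{01}=4/3$ and $\chi_{11}=4$.

### Propagation of the constraint

Let $J=fKP$ and $\mathcal E=K^2+2\epsilon zP^2$, and define

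$$C=NW+2\epsilon zW^2-A\mathcal E,\qquad G=\mathcal D_2W-2AJ.\tag{S7}$$

Then $C=0$ is (2a), while $G=0$ is the last equation in (5). The first two equations in (5) are (2c) and (2d). They imply $\mathcal D_2\mathcal E=2J+4\epsilon z(\partial_zJ+WJ)$.

We also have $\mathcal D_0A=2\epsilon z\,\mathcal D_2W$, $\mathcal D_2(zW^2)=2zW\mathcal D_2W$ and $C=\partial_zA+A(W-\mathcal E)$. Combining these identities gives

$$\mathcal D_2C-4\epsilon zJC=NG+2\epsilon z(2W-\mathcal E)G.\tag{S8}$$

If $C=0$ and $\epsilon\ge0$, the lowest Taylor coefficient of $G$ obeys $(1+2\epsilon k)G_k=0$, so $G=0$. If $G=0$, the lowest coefficient of $C$ obeys $(\partial_\tau+2k+2)C_k=0$, so $C=0$ by periodicity. The same argument applies to linear perturbations with $\mathrm{Re}\,\lambda>-2$.

### Fixed point equation

As in [4], we use a weighted $\ell^1$ norm. Let $\mathcal A_R$ be the Banach algebra of series

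$$\phi=\sum_{m\in\mathbb Z,\,k\ge0}\phi_{mk}\,e^{im\theta}z^k,\qquad\|\phi\|=\sum|\phi_{mk}|R^k.\tag{S9}$$

In a complex neighborhood of any point with $\omega>0$ and $\mathrm{Re}\,j>0$, there is a constant $c>0$ such that

$$|im\omega+2k+j|\ge c\,(1+|m|+k).\tag{S10}$$

Thus $\mathcal D_j^{-1}$ is compact on $\mathcal A_R$, while $\mathcal D_j^{-1}\partial_z$ and $\mathcal D_j^{-1}z\partial_z$ are bounded. All three depend holomorphically on $\omega$ and $j$.

For $u=(K,W)\in\mathcal A_R^2$, put $f=\exp\int_0^zW\,dz$ and $P=\mathcal D_2^{-1}\partial_z(fK)$. Then (5) is equivalent to

$$u=F_0(u,\omega)+\epsilon F_1(u,\omega),\tag{S11}$$

$$F_0=\big(\mathcal D_1^{-1}(fP),\;2\mathcal D_2^{-1}J\big),\qquad F_1=\big(2\mathcal D_1^{-1}z\partial_z(fP),\;4\mathcal D_2^{-1}[(zW-1)J]\big).\tag{S12}$$

Both maps are holomorphic, and they are bounded on bounded sets of $u$, locally uniformly in $\omega$. Moreover, $F_0$ and its derivative are compact. A fixed point is $C^1$ in $\theta$, and differentiating (5) on smaller disks shows that it is smooth.

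### Compactness and convergence

We first show that convergence implies (11). Suppose the series for $K$ and $W$ converge and are bounded by $M$ for $|\epsilon|\le\epsilon_0$ and $|y|\le y_0$. By Cauchy's estimate, the coefficient $\epsilon^kK_k$ of $y^k$ is bounded by $My_0^{-k}$.

The constraint and the first two equations in (5) determine $W_k$, $P_k$ and $K_{k+1}$ recursively from $b$. They divide only by $k+1$ and $1+2\epsilon k$, so no negative power of $\epsilon$ arises. Hence $\epsilon^kK_k$ vanishes to order $k$ at $\epsilon=0$, and the Schwarz lemma gives $|K_k|\le M(\epsilon_0y_0)^{-k}$. The same holds for $W_k$. This proves (11), with a larger $M$, for any $R_0<\epsilon_0y_0$.

To prove (i), fix $R<R_0$. On the $k$-th Taylor coefficient, $\mathcal D_2^{-1}$ has supremum norm at most $1/(2k+2)$. Hence (11) and Cauchy's estimate bound $P$ on smaller disks, and (5) then bounds $\partial_\theta K$ and $\partial_\theta W$. By the Cauchy–Schwarz inequality for the Fourier coefficients, the sequence is bounded in $\mathcal A_R^2$.

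Pass to a subsequence with $\omega\to\omega_0$. Equation (S11) gives $u=F_0(u,\omega_0)+o(1)$. By compactness, a further subsequence converges to a fixed point $u_0$ of $F_0$, which solves (7). The bound (11) passes to the limit, so $u_0\in\mathcal A_{R'}^2$ for every $R'<R_0$.

The limit is not zero. The derivative of $F_0$ at $u=0$ is $(K,W)\mapsto(TK,0)$ with $T=\mathcal D_1^{-1}\mathcal D_2^{-1}\partial_z$. This operator maps $z^k$ to $z^{k-1}$ with a factor of modulus at most $1/(4k-2)$. Therefore $\|T^n\|\le1/[(2R)^nn!]$, and $1-T$ is invertible. By the implicit function theorem, $u=0$ is the only solution of (S11) near $(u,\omega,\epsilon)=(0,\omega_0,0)$. Since our solutions are non-flat, $u_0\ne0$. The recursion (6) then gives $b\not\equiv0$, and the zero mean of $b$ passes to the limit.

For (ii), note that a solution of (7) lies in $\mathcal A_R^2$ for small $R$, by the same estimates. The operator $1-\partial_uF_0$ is the identity minus a compact operator. Lyapunov–Schmidt reduction therefore turns (S11) locally into finitely many analytic equations in finitely many unknowns.

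For (iii), Eq. (5) shows that $\partial_\theta u_0\in\mathcal A_R^2$. Choose a real linear functional $\Lambda$, depending on finitely many coefficients, with $\Lambda(\partial_\theta u_0)\ne0$. Every nearby solution can be shifted in $\theta$ so that $\Lambda(u-u_0)=0$.

The derivative of

$$(u,\omega)\mapsto\big(u-F_0-\epsilon F_1,\;\Lambda(u-u_0)\big)\tag{S13}$$

at $(u_0,\omega_0)$ and $\epsilon=0$ is the identity plus a compact operator. Nondegeneracy makes it injective, and hence invertible. The holomorphic implicit function theorem gives a unique nearby solution $(u(\epsilon),\omega(\epsilon))$ for complex $\epsilon$ in a disk. By uniqueness, it is real for real $\epsilon$.

Finally, for small $\epsilon>0$ we have $f=1+\mathcal O(\epsilon)$ in $C^1$ on $0\le x\le2$. The equation $dx/d\tau=x-f$ then has a periodic solution $x=1+\mathcal O(\epsilon)$. This is the SSH, and it lies inside the disk $|z|<R$.

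### Persistence of the unstable mode

A perturbation $e^{\lambda\tau}v$ with $v\in\mathcal A_R^2$ solves the linearized equations if and only if $v=L(\lambda)v$. Here $L(\lambda)$ is the $u$-derivative of $F_0+\epsilon F_1$, with each $\mathcal D_j^{-1}$ that acts on a perturbation replaced by $\mathcal D_{j+\lambda}^{-1}$. It is holomorphic for $\mathrm{Re}\,\lambda>-1$.

Take a convergent subsequence as in (i). By (S10), its operators $L_D(\lambda)$ converge in norm to the limiting operator $L_\infty(\lambda)$, uniformly on compact sets of $\lambda$.

The operator $L_\infty(\lambda)$ is compact. Its norm tends to zero as $\lambda\to+\infty$, because

$$\|\mathcal D_{j+\lambda}^{-1}\|\le\frac1{j+\lambda},\qquad\|\mathcal D_{2+\lambda}^{-1}\partial_z\|\le\frac1{2R}\qquad(\lambda>0).\tag{S14}$$

A holomorphic family of compact operators on a connected domain has the eigenvalue 1 either everywhere or only on a discrete set [14]. Here the set must be discrete. It contains $\lambda=2$, since (15) and $\delta W=2K\delta K$ provide a nonzero eigenvector $v\in\mathcal A_R^2$.

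Choose an arbitrarily small circle around $\lambda=2$ on which $1-L_\infty$ is invertible. For large $D$, the operator $1-L_D$ is invertible on this circle, with an inverse bounded by a constant $B$ independent of $D$. Inside the circle it is an invertible operator minus a compact one, so it is Fredholm of index zero.

Suppose that $1-L_D$ had no kernel anywhere inside the circle, for arbitrarily large $D$. Its inverse would be holomorphic there, and the maximum principle would give

$$\|v\|\le B\,\big\|(1-L_D(2))v\big\|=B\,\big\|(L_\infty(2)-L_D(2))v\big\|\longrightarrow0.\tag{S15}$$

This contradicts $v\ne0$. Hence there is an exponent $\lambda_D$ inside the circle for all large $D$. Its mode satisfies the linearized constraint by (S8), and it is holomorphic in a disk containing the center and the SSH.

Every subsequence has a further subsequence to which this argument applies. Thus we can choose $\lambda_D\to2$ along the whole sequence, which proves (16).
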